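\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fh}{\mathfrak h}
\newcommand{\id}{{\rm id}}
\newcommand{\Mlt}{{\rm Mlt}}

\begin{document}

\title[Hilbert's fifth problem for Moufang loops]{Hilbert's fifth problem for Moufang loops that are compact or have no small subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Hilbert's fifth problem for Moufang loops, which asks whether a continuous Moufang multiplication on a manifold becomes real analytic in suitable coordinates.

We prove that the answer is yes for every compact manifold. On an arbitrary manifold we prove that the answer is yes unless the loop contains the $p$-adic integers. Thus the problem reduces to the Hilbert--Smith conjecture for free actions.

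Both statements come from an extension of the Gleason--Yamabe theorem: a second countable, locally compact Moufang loop without small subgroups is analytic. We assume no differentiability, no invariant metric or measure, and no local compactness of the group generated by the translations. The tangent space is obtained from zig-zag limits, using a distance for which the translations are only locally biLipschitz.
\end{abstract}
\maketitle

\section{Introduction}

A \emph{Moufang loop} is a set $L$ with a multiplication and an identity $e$, in which the translations $L_x(y)=xy$ and $R_x(y)=yx$ are bijections and
\begin{equation}\label{moufang}
(xy)(zx)=(x(yz))x .
\end{equation}
Groups are examples, and so is the non-associative sphere $S^7$ of unit octonions. Through the work of Mal'cev, Kuz'min and Kerdman \cite{Malcev,Kuzmin,Kerdman}, analytic Moufang loops have a Lie theory parallel to that of groups. For groups one also knows that analyticity need not be assumed. This is Hilbert's fifth problem, solved by von Neumann \cite{vN} in the compact case, by Gleason and Yamabe \cite{Gleason,Yamabe} for locally compact groups without small subgroups, and by Montgomery and Zippin in general; see \cite{MZ,Tao}.

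This paper concerns the same problem for Moufang loops. We refer to \cite{HS,NS} for the topological theory of loops. The earlier positive results known to us need extra information on the translations. Hudson \cite{Hudson1,Hudson2} works with loops having an invariant uniform structure. Nagy \cite{Nagy} starts from a differentiable multiplication. The methods of \cite{NS} apply when the translations generate a locally compact group. The difficulty is that this group acts transitively on $L$, but is a priori just a group of homeomorphisms. There is also no Haar measure on $L$ to begin with.

All spaces below are Hausdorff and second countable, manifolds have no boundary, and multiplication and inversion are continuous. We call a Moufang loop \emph{analytic} if it has a real-analytic manifold structure, compatible with its topology, for which these two operations are analytic. We prove the following.

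\begin{thm}\label{thm1}
Every Moufang loop whose underlying space is a compact manifold is analytic.
\end{thm}

\begin{thm}\label{thm2}
Let $L$ be a Moufang loop whose underlying space is a manifold. Then either $L$ is analytic, or it contains a subgroup isomorphic to the $p$-adic integers $\Z_p$, for some prime $p$, that acts freely by left translations on the identity component of $L$.
\end{thm}

Behind both results is Theorem \ref{general}, which says that \emph{a locally compact Moufang loop without small subgroups is analytic}. So the theorems of von Neumann and of Gleason--Yamabe hold for Moufang loops.

For non-compact manifolds our answer is not unconditional. The second alternative in Theorem \ref{thm2} would contradict the Hilbert--Smith conjecture, by which $\Z_p$ cannot act effectively on a connected manifold. We neither prove nor assume this conjecture. Theorem \ref{thm2} settles the problem in every setting where the conjecture holds for free actions; see Corollary \ref{cor}.

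The strategy comes from Le Donne's work \cite{LD} on geodesic distances admitting a transitive family of biLipschitz maps. There, too, no invariant distance is available. Using only bounded distortion, Le Donne shows by a zig-zag limit that the velocities of rectifiable curves form a vector space. He also controls the homeomorphisms preserving a finite-dimensional family of flows through their linear action on that family. We use both ideas, with the translations of $L$ as the transitive family. In \cite{LD} velocities are measured in a given smooth structure, whereas here they have to produce one.

Other ingredients are borrowed from the theory of groups. The convolution argument in Proposition \ref{gleason} is that of Gleason and Yamabe, in the form given in \cite{Tao}; that its constants depend only on covering numbers is also exploited in \cite{BGT}. Our use of ultralimits follows \cite{Hirschfeld,vdDG}, and the computation of the degree of power maps is Hopf's.

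\medskip\noindent\emph{Example: the seven-sphere.} Take any continuous multiplication on $S^7$ that makes it a Moufang loop. By Theorem \ref{thm1} it is analytic for some analytic structure, so the Lie theory of \cite{Malcev,Kuzmin,Kerdman} applies to it. One does not have to know beforehand that the translations form an equicontinuous group.

\subsection{An outline of the proof of Theorem \ref{thm1}}
In the first four steps we assume that $L$ has no small subgroups.
\begin{itemize}
\item[Step 1.] Measure an element by the time its powers need to leave a fixed neighborhood of $e$. Prove Gleason's estimates in all subgroups of $L$ with the same constants.
\item[Step 2.] Deduce that the translations are locally biLipschitz for the resulting distance. This gives control on expressions in three variables, which do not lie in a subgroup.
\item[Step 3.] Add one-parameter subgroups by zig-zag limits. Show that they form a finite-dimensional vector space and parametrize a neighborhood of $e$.
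\item[Step 4.] Show that the stabilizer of $e$ acts linearly on this space, and deduce analyticity.
\item[Step 5.] On a compact manifold, show that small subgroups are central, and then that they are trivial.
\end{itemize}

\subsection{Organization of the paper}
Section 2 states the general criterion and derives Theorem \ref{thm2} from it. Section 3 contains steps 1 and 2. Sections 4 and 5 contain steps 3 and 4, and complete the proof of the criterion. In Section 6 we carry out step 5 and obtain Theorem \ref{thm1}.

\tableofcontents

\section{The general criterion and some consequences}

We say that $L$ has \emph{no small subgroups} if some neighborhood of $e$ contains no non-trivial subgroup.

\begin{thm}\label{general}
A locally compact Moufang loop without small subgroups is analytic.
\end{thm}

The converse is immediate, since in an analytic loop the squaring map has differential $2\,\id$ at $e$.

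Let $\Mlt(L)$ be the group generated by all left and right translations. Its elements that fix $e$ are called \emph{inner mappings}. We shall use the following classical facts \cite[Chapters IV and VII]{Bruck}.
\begin{itemize}
\item[(M1)] Any two elements generate a subgroup. In particular, powers and the expression $xyx$ are unambiguous, and $L_{x^n}=L_x^n$ for $n\in\Z$. Moreover, $((yx)z)x=y(xzx)$ for all $x,y,z$.
\item[(M2)] The group of inner mappings is generated by the maps
\begin{equation}\label{generators}
T_x:=R_x^{-1}L_x,\qquad L_{xy}^{-1}L_xL_y,\qquad R_{xy}^{-1}R_yR_x .
\end{equation}
Every inner mapping $\varphi$ satisfies $\varphi(xyx)=\varphi(x)\varphi(y)\varphi(x)$ and $\varphi(x^n)=\varphi(x)^n$.
\item[(M3)] The center, which consists of the elements commuting and associating with all others, is the common fixed set of the inner mappings. If $a$ commutes with every element, then $a^3$ is central.
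\item[(M4)] A loop isotopic to a Moufang loop is a Moufang loop.
\end{itemize}
By continuity, the closure of a subgroup is a subgroup.

We also need Newman's theorem \cite{Newman,Dress}: the homeomorphism group of a connected manifold, with the compact-open topology, has a neighborhood $\mathcal N$ of the identity containing no non-trivial finite subgroup. If $L$ is a connected manifold, we fix a neighborhood $V_0$ of $e$ such that
\begin{equation}\label{V0}
L_x\in\mathcal N\ \text{ and }\ T_x\in\mathcal N\qquad\text{for all }x\in V_0 .
\end{equation}
By (M1), $V_0$ contains no non-trivial finite cyclic subgroup. Hence it contains no non-trivial compact Lie subgroup.

\begin{proof}[Proof of Theorem \ref{thm2} using Theorem \ref{general}]
Suppose that $L$ is not analytic. Then it has small subgroups, and so does its identity component, which is an open subloop. We may therefore assume that $L$ is connected. Choose $a\neq e$ such that $A:=\overline{\langle a\rangle}$ is a compact subset of $V_0$. The group $A$ is abelian and torsion-free. Its dual is then non-trivial and divisible, so it has a quotient $\Z(p^\infty)$. Dually, $A$ contains $\Z_p$. By (M1) and continuity, $L_{xy}=L_xL_y$ for $x,y\in A$. Thus $A$ acts by left translations, and the action is free by cancellation.
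\end{proof}

The group $\Z_p$ cannot act effectively on a connected manifold of dimension at most three \cite{MZ,Pardon}. In any dimension, it cannot act effectively by $C^1$ diffeomorphisms \cite{MZ}, nor by Lipschitz homeomorphisms of a Riemannian manifold \cite{RS}. This gives the following.

\begin{cor}\label{cor}
A Moufang loop on a manifold is analytic in each of these cases:
\begin{enumerate}
\item the dimension is at most three;
\item for some smooth structure, each left translation is $C^1$;
\item for some Riemannian metric, each left translation is Lipschitz.
\end{enumerate}
\end{cor}

\section{The translations are Lipschitz for the escape distance}

In Sections 3--5, $L$ satisfies the assumptions of Theorem \ref{general}. Fix a compact symmetric neighborhood $U$ of $e$ containing no non-trivial subgroup. For $x\neq e$, let $N(x)$ be the least $n\geq1$ with $x^n\notin U$. Put
$$\norm{x}:=1/N(x),\qquad \norm{e}:=0,\qquad \rho(x,y):=\norm{x^{-1}y}.$$
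Then $\norm{x}\leq1$, with equality exactly when $x\notin U$. Also $\norm{x^{-1}}=\norm x$, so $\rho$ is symmetric. We write $A\lesssim B$ if $A\leq CB$ for a constant $C$ depending only on $L$, $U$ and any compact set that has been specified. We write $A\asymp B$ if $A\lesssim B\lesssim A$.

\begin{lem}\label{basic}
\begin{enumerate}
\item We have $\norm{x^n}\leq|n|\norm{x}$, and the sets $\{x:\norm{x}\leq r\}$ are closed.
\item For each neighborhood $V$ of $e$ there is $c_V\in(0,1)$ such that $\norm x\leq c_V$ implies $x\in V$. Moreover, $x\to e$ if and only if $\norm x\to0$.
\item Let $\{\varphi_s\}$ be inner mappings indexed by a compact space, with $(s,x)\mapsto\varphi_s(x)$ continuous. Then $\norm{\varphi_s(x)}\lesssim\norm x$, uniformly in $s$ and $x$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from the definition, since $U$ is closed. The sets $\{x: x,x^2,\dots,x^k\in U\}$ are compact neighborhoods of $e$ that decrease to $\{e\}$. This gives (2). For (3), choose $V$ with $\varphi_s(V)\subset U$ for all $s$. If $n\norm x\leq c_V$, then $\varphi_s(x)^n=\varphi_s(x^n)\in U$ by (M2). Hence $\norm{\varphi_s(x)}\leq\norm x/c_V$.
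\end{proof}

In particular,
\begin{equation}\label{conj}
\norm{y^{-1}xy}\lesssim\norm{x}\qquad\text{for }y\in U,\ x\in L.
\end{equation}

Fix an open symmetric neighborhood $W$ of $e$ such that every product of at most four elements of $W$, bracketed in any way, lies in $U$. Write $[x,y]=x^{-1}y^{-1}xy$. The next estimates are known for each single subgroup of $L$. What we need is that the constant does not depend on the subgroup.

\begin{prop}[Uniform Gleason estimates]\label{gleason}
There is $C\geq1$ such that
\begin{equation}\label{G1}
\norm{x_1\cdots x_r}\leq C\left(\norm{x_1}+\dots+\norm{x_r}\right)
\end{equation}
whenever $x_1,\dots,x_r$ lie in a common subgroup, and
\begin{equation}\label{G2}
\norm{[x,y]}\leq C\norm x\norm y\qquad\text{for all }x,y\in W.
\end{equation}
\end{prop}

\begin{proof}
Let $H$ be a non-trivial closed subgroup, and write $S_H=S\cap H$ for $S\subset L$. Let $\mu$ be the left Haar measure of $H$ with $\mu(W_H)=1$. Cover $U$ by open sets $O_1,\dots,O_K$ with $O_i^{-1}O_i\subset W$. Each $O_i\cap H$ lies in a left translate of $W_H$. Therefore
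$$\mu(U_H)\leq K,$$
and $K$ does not depend on $H$.

For $g\in H$ and a function $f$ on $H$, put $\partial_gf(x)=f(g^{-1}x)-f(x)$. The quantity $\norm{\partial_gf}_\infty$ is subadditive in $g$. Consider Borel functions $\psi,\eta:H\to[0,1]$ that equal $1$ on $W_H$ and vanish off $W_H^2$, and let
$$\phi(x)=\int_H\psi(y)\eta(y^{-1}x)\,d\mu(y).$$
Then $0\leq\phi\leq K$, $\phi(e)\geq1$, and $\phi$ vanishes off $U_H$. For $g\neq e$ it follows that $1\leq\Vert\partial_{g^{N(g)}}\phi\Vert_\infty$. Thus
\begin{equation}\label{lower}
\norm g\leq\norm{\partial_g\phi}_\infty .
\end{equation}
By left invariance of $\mu$,
$$\partial_h\partial_g\phi(x)=\int_H\partial_g\psi(y)\,(\partial_{y^{-1}hy}\eta)(y^{-1}x)\,d\mu(y).$$
If $g\in W_H$, then $\partial_g\psi$ vanishes off $U_H$. In this case we get
\begin{equation}\label{second}
\norm{\partial_h\partial_g\phi}_\infty\leq K\norm{\partial_g\psi}_\infty\,\sup_{y\in U_H}\norm{\partial_{y^{-1}hy}\eta}_\infty .
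\end{equation}

\emph{Proof of \eqref{G1}.} For $\eps\geq0$, let $|g|_\eps$ be the infimum of $\sum_i(\norm{g_i}+\eps)$ over all factorizations $g=g_1\cdots g_r$ in $H$, the empty one being allowed. Fix $\eps>0$, and let $M$ be the least constant with $\norm g\leq M|g|_\eps$ on $H$. We have $0<M\leq1/\eps$. We shall bound $M$ independently of $\eps$ and $H$.

Put $\lambda=M/c_W$ and
\begin{equation}\label{psi}
\psi(x)=\max\big\{0,\,1-\lambda\inf\{|g|_\eps: x\in gW_H\}\big\}.
\end{equation}
This function is lower semicontinuous and equals $1$ on $W_H$. It vanishes off $W_H^2$ by the choice of $\lambda$, and $\norm{\partial_g\psi}_\infty\leq\lambda|g|_\eps$.

Next, fix an integer $\ell\geq2K/c_W$. Choose a symmetric neighborhood $V$ of $e$ in $L$ such that all products of $\ell$ elements of $V$ lie in $W$. Choose a neighborhood $V'\subset W$ of $e$ with $y^{-1}V'y\subset V$ for all $y\in U$. These choices do not involve $H$ or $\eps$. Put
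$$\eta(x)=\max\big\{0,\,1-\ell^{-1}\inf\{j\geq0: x\in V_H^jW_H\}\big\}.$$
This function is also lower semicontinuous, equals $1$ on $W_H$, and vanishes off $W_H^2$. It satisfies $\norm{\partial_v\eta}_\infty\leq1/\ell$ for $v\in V_H$.

Suppose that $0<\norm g\leq c_{V'}$, and let $n=\lfloor c_{V'}/\norm g\rfloor$. Then $g^i\in V'$ for $0\leq i\leq n$. From \eqref{second} and the identity
$$\partial_{g^n}\phi=n\,\partial_g\phi+\sum_{i=0}^{n-1}\partial_{g^i}\partial_g\phi$$
we obtain
$$\norm{\partial_g\phi}_\infty\leq\frac Kn+\frac{K\lambda}{\ell}|g|_\eps\leq\Big(\frac{2K}{c_{V'}}+\frac M2\Big)(\norm g+\eps).$$
The last bound also holds for $\norm g>c_{V'}$, because $0\leq\phi\leq K$. By subadditivity we may replace $\norm g+\eps$ by $|g|_\eps$ in it. Now \eqref{lower} gives $M\leq2K/c_{V'}+M/2$, that is, $M\leq4K/c_{V'}$. Letting $\eps\to0$ proves \eqref{G1}.

\emph{Proof of \eqref{G2}.} Take $H$ containing $x$ and $y$. Define $\psi$ by \eqref{psi} with $\eps=0$ and $\lambda=C/c_W$, where $C$ is the constant of \eqref{G1}. Take $\eta=\psi$. Then $\norm{\partial_g\psi}_\infty\leq\lambda\norm g$ for all $g\in H$. By \eqref{lower}, \eqref{second} and \eqref{conj},
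$$\norm{[x,y]}\leq\norm{\partial_{[x,y]}\phi}_\infty=\norm{\partial_x\partial_y\phi-\partial_y\partial_x\phi}_\infty\lesssim\norm x\norm y.$$
After enlarging $C$, this is \eqref{G2}.
\end{proof}

\begin{lem}[Control on powers]\label{powers}
There is $c>0$ such that, if $n\geq1$, $n\norm x\leq c$ and $n\norm y\leq c$, then
\begin{itemize}
\item[(a)] $\norm{x^n}\asymp n\norm x$;
\item[(b)] $\rho(x^ny^n,(xy)^n)\lesssim n^2\norm x\norm y$;
\item[(c)] $\rho(x^n,y^n)\asymp n\,\rho(x,y)$.
\end{itemize}
\end{lem}

\begin{proof}
All computations take place in the group $\langle x,y\rangle$. Suppose first that $c\leq\min\{c_W,1/(4C)\}$.

For (a), let $x\neq e$ and write $N(x)=qn+r$ with $0\leq r<n$. By \eqref{G1},
$$1=\Vert x^{N(x)}\Vert\leq Cq\norm{x^n}+Cc .$$
Hence $\norm{x^n}\geq n\norm x/(2C)$. The other inequality is in Lemma \ref{basic}.

For (b), put $g_i=x^iy^i(xy)^{n-i}$. Then $g_{i+1}^{-1}g_i=w^{-1}[y^i,x]w$, where $w=y(xy)^{n-i-1}$. By \eqref{G1} we have $\norm w<1$, so $w\in U$. Thus \eqref{conj} and \eqref{G2} give $\Vert g_{i+1}^{-1}g_i\Vert\lesssim n\norm x\norm y$. Now apply \eqref{G1} to the product of these $n$ terms.

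For (c), put $\delta=x^{-1}y$, so that $n\norm\delta\leq2Cc$. After decreasing $c$, we can apply (a) and (b) to $x$ and $\delta$. We find $x^{-n}y^n=\delta^nz$, where $\norm{\delta^n}\asymp n\norm\delta$ and $\norm z\lesssim c\,n\norm\delta$. If $c$ is small enough, (c) follows from \eqref{G1}.
\end{proof}

The following proposition replaces left invariance. It is how we pass from two variables to three.

\begin{prop}\label{lipschitz}
For $a,x,y,z$ in a fixed compact set,
$$\rho(ax,ay)\lesssim\rho(x,y),\quad \rho(xa,ya)\lesssim\rho(x,y),\quad \rho(x,z)\lesssim\rho(x,y)+\rho(y,z).$$
\end{prop}

\begin{proof}
Put $\delta=x^{-1}y$. We have
\begin{align*}
(ax)^{-1}(ay)&=(L_{ax}^{-1}L_aL_x)(\delta),\\
(xa)^{-1}(ya)&=(L_{xa}^{-1}R_aL_x)(\delta),\\
x^{-1}z&=\delta\cdot(L_\delta^{-1}L_x^{-1}L_y)(y^{-1}z).
\end{align*}
The three maps in parentheses fix $e$, so Lemma \ref{basic}(3) applies to them. For the last inequality we also use \eqref{G1} with two factors, which always lie in a subgroup.
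\end{proof}

\section{The construction of the tangent space}

Let $\fl$ be the set of continuous homomorphisms $X:\R\to L$. Put $(sX)(t)=X(st)$ and $\exp X=X(1)$. By density of the rationals, a continuous map $X:\R\to L$ belongs to $\fl$ as soon as
\begin{equation}\label{oneparameter}
X(nt)=X(t)^n\qquad\text{for all }n\in\Z,\ t\in\R.
\end{equation}

For $X,Y\in\fl$, the groups $\langle X(1/n!),Y(1/n!)\rangle$ increase with $n$. Let $H(X,Y)$ be the closure of their union. It is a locally compact group without small subgroups, hence a Lie group by the Gleason--Yamabe theorem \cite{Gleason,Yamabe}. Its Lie algebra $\fh(X,Y)$ is a subset of $\fl$ containing $X$ and $Y$, and we define $X+Y$ there. By the Lie product formula, the sum is a zig-zag limit:
\begin{align}
(X+Y)(t)&=\lim_{k\to\infty}\big(X(1/k)Y(1/k)\big)^{\lfloor tk\rfloor},\label{zigzag}\\
(2X+Y)(t)&=\lim_{k\to\infty}\big(X(1/k)Y(1/k)X(1/k)\big)^{\lfloor tk\rfloor}.\label{zigzag2}
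\end{align}
In particular, this operation restricts to the usual addition on the Lie algebra of every closed subgroup. It is commutative, and it is compatible with scalars. We do not know yet that it is associative.

Put $|X|=1/\tau$, where $\tau=\inf\{t>0:X(t)\notin U\}\in(0,\infty]$. Then $|sX|=|s||X|$, and $|X|=0$ only for $X=0$. Since $U$ is closed, $\norm{X(t)}\leq|t||X|$ for all $t$, and $\norm{X(t)}/|t|\to|X|$ as $t\to0$. Applying Lemma \ref{powers}(a) to $X(1/n)$ and letting $n\to\infty$, we get
\begin{equation}\label{normexp}
\norm{\exp X}\asymp|X|\qquad\text{for }|X|\leq c.
\end{equation}
We can also let $k\to\infty$ in \eqref{zigzag}, since the sublevel sets of $\norm\cdot$ are closed. Then \eqref{G1} and Lemma \ref{powers}(b) give, respectively,
\begin{gather}
|X+Y|\leq C(|X|+|Y|),\label{quasinorm}\\
\rho\big(\exp X\exp Y,\exp(X+Y)\big)\lesssim|X||Y|\qquad\text{for }|X|,|Y|\leq c.\label{quadratic}
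\end{gather}

Fix a free ultrafilter $\omega$ on $\mathbb N$. Given positive integers $k_n\to\infty$, call a sequence $(x_n)$ in $L$ \emph{admissible} if $k_n\norm{x_n}$ is bounded. By \eqref{G1}, termwise products of admissible sequences are admissible.

\begin{lem}[Velocities]\label{velocity}
For an admissible sequence $(x_n)$, the formula
$$X(t)=\lim_\omega x_n^{\lfloor tk_n\rfloor}$$
defines an element of $\fl$, called its \emph{velocity}. It is the only $X\in\fl$ such that
\begin{equation}\label{close}
\lim_\omega k_n\,\rho\big(X(1/k_n),x_n\big)=0.
\end{equation}
The velocity of $(x_ny_n)$ is the sum of the velocities of $(x_n)$ and $(y_n)$.
\end{lem}

\begin{proof}
For fixed $t$, the element $x_n^{\lfloor tk_n\rfloor}$ is a product of boundedly many powers of $x_n$ lying in $U$. So it stays in a compact set, and the limit exists. Since $x_n\to e$, we have $X(s+t)=X(s)X(t)$. By Lemma \ref{basic}, $\norm{X(t)}\leq|t|\sup_nk_n\norm{x_n}$. Hence $X$ is continuous.

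Let $Y\in\fl$, let $t>0$ be small, and put $m_n=\lfloor tk_n\rfloor$. For large $n$, Lemma \ref{powers}(c) gives
$$m_n\,\rho\big(Y(1/k_n),x_n\big)\asymp\rho\big(Y(m_n/k_n),x_n^{m_n}\big).$$
The right side tends to $0$ along $\omega$ exactly when $Y(t)=X(t)$. This proves that \eqref{close} characterizes $X$.

Let $X,Y$ be the velocities of $(x_n),(y_n)$, and put $z_n=X(1/k_n)Y(1/k_n)$. Changing one factor at a time and using Proposition \ref{lipschitz}, we get $\lim_\omega k_n\rho(z_n,x_ny_n)=0$. By \eqref{zigzag}, the sequence $(z_n)$ has velocity $X+Y$. The last inequality of Proposition \ref{lipschitz} now shows that $(x_ny_n)$ satisfies \eqref{close} with $X+Y$.
\end{proof}

\begin{prop}\label{vector}
The set $\fl$ is a real vector space.
\end{prop}

\begin{proof}
Computing in $\fh(X,Y)$, we have $X+0=X$, $X+Y=Y+X$ and $(-X)+(X+Y)=Y$. Thus $(\fl,+)$ is a commutative loop. Take $k_n=n$. Each $X\in\fl$ is the velocity of the sequence $(X(1/n))$. By Lemma \ref{velocity}, the identity \eqref{moufang} therefore passes from $L$ to $(\fl,+)$.

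So $(\fl,+)$ is a commutative Moufang loop. By (M3), every element of the form $Y+Y+Y$ is central in it. Every $X$ has this form, with $Y=\frac13X$. Hence addition is associative. The remaining axioms involve at most two vectors, so they can be checked in some $\fh(X,Y)$.
\end{proof}

By \eqref{quasinorm}, $|\cdot|$ is a quasi-norm. Its balls define a metrizable vector space topology on $\fl$.

\subsection{The exponential map is a chart}

\begin{prop}\label{chart}
The space $\fl$ is finite dimensional. For small $r>0$, the map $\exp$ is a homeomorphism from $B=\{X:|X|\leq r\}$ onto a neighborhood of $e$.
\end{prop}

\begin{proof}
Let $X,Y\in B$, and put $Z=Y-X$. By \eqref{quadratic}, in the group $H(X,Y)$ we have
$$(\exp X)^{-1}\exp Y=(\exp Z)\,z,\qquad \norm z\lesssim r|Z|.$$
If $r$ is small, \eqref{G1} and \eqref{normexp} yield
\begin{equation}\label{bilip}
\rho(\exp X,\exp Y)\asymp|X-Y|\qquad\text{for }X,Y\in B.
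\end{equation}
So $\exp$ is a homeomorphism from $B$ onto its image.

Let $(X_n)$ be a sequence in $B$. As in Lemma \ref{velocity}, $X(t)=\lim_\omega X_n(t)$ defines an element of $\fl$ with $\norm{X(t)}\leq r|t|$. Thus $X\in B$. By \eqref{bilip}, $\lim_\omega|X_n-X|=0$. It follows that $B$ is compact. A locally compact topological vector space is finite dimensional.

It remains to show that $\exp B$ is a neighborhood of $e$. Otherwise there are points $x_n\to e$ outside this compact set. The infimum of $\rho(\exp X,x_n)$ over $X\in B$ is then positive. Since the positive values of $\rho$ are reciprocals of integers, it is attained at some $X_n$, and it equals $1/k_n$ for an integer $k_n$. We have $1/k_n\leq\norm{x_n}\to0$. Hence $\exp X_n\to e$, and $|X_n|\to0$.

The sequence $\delta_n=(\exp X_n)^{-1}x_n$ is admissible for $(k_n)$. Let $Y$ be its velocity. For large $n$, the vector $X_n'=X_n+Y/k_n$ lies in $B$. Proposition \ref{lipschitz} and \eqref{quadratic} give
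$$k_n\,\rho(\exp X_n',x_n)\lesssim|X_n||Y|+k_n\,\rho\big(Y(1/k_n),\delta_n\big).$$
The right side tends to $0$ along $\omega$. The left side is at least $1$, by the minimality of $X_n$. This is a contradiction.
\end{proof}

\section{Proof of analyticity}

We now finish the proof of Theorem \ref{general}. The main point is that inner mappings are linear in exponential coordinates.

\begin{lem}\label{linear}
For each inner mapping $\varphi$, the formula $\varphi_*X=\varphi\circ X$ defines a linear automorphism of $\fl$, and $\varphi\circ\exp=\exp\circ\,\varphi_*$.
\end{lem}

\begin{proof}
By (M2) and \eqref{oneparameter}, $\varphi_*$ maps $\fl$ to itself. It commutes with scalars, and its inverse is $(\varphi^{-1})_*$. By (M2) and \eqref{zigzag2}, $\varphi_*(2X+Y)=2\varphi_*X+\varphi_*Y$. So it is additive.
\end{proof}

\subsection{Analyticity near the identity}

\begin{prop}\label{local}
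In the chart $\exp$, multiplication is analytic near $(e,e)$.
\end{prop}

\begin{proof}
For $X,Y\in\fl$, let $[X,Y]$ be their bracket in $\fh(X,Y)$, which is a linear subspace of $\fl$. On this subspace, $(T_{X(t)})_*$ is the adjoint action of $X(t)$. Hence
$$[X,Y]=\frac{d}{dt}\Big|_{t=0}(T_{X(t)})_*Y .$$
This formula shows that the bracket can be computed in any closed subgroup containing $X$ and $Y$. By Lemma \ref{linear}, it is linear in $Y$. Being antisymmetric, it is bilinear on all of $\fl$.

Choose a norm $\nu$ on $\fl$ with $\nu([X,Y])\leq\nu(X)\nu(Y)$. The Baker--Campbell--Hausdorff series
$$X*Y=X+Y+\tfrac12[X,Y]+\cdots,$$
written in Dynkin's form, converges to an analytic map on a neighborhood of $(0,0)$. The estimates for its convergence use only the bound on the bracket. Take this neighborhood to be a ball. For $(X,Y)$ in it, the equality
$$\exp(tX)\exp(tY)=\exp(tX*tY)$$
holds for small $t$ in the Lie group $H(X,Y)$. Both sides are analytic curves in that group, so it holds for $t=1$.
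\end{proof}

\subsection{The atlas}

Fix a small open ball $B_1\subset\fl$ centered at $0$. For $a\in L$, define the chart
$$\kappa_a=L_a\circ\exp:B_1\to L.$$
If $g\in\Mlt(L)$, then $\varphi=L_{g(a)}^{-1}\,g\,L_a$ is an inner mapping. By Lemma \ref{linear},
\begin{equation}\label{translation}
g\circ\kappa_a=\kappa_{g(a)}\circ\varphi_*\qquad\text{near }0.
\end{equation}

Let $X\in B_1$ and $b=\kappa_a(X)$. Apply \eqref{translation} to the map $L_aL_{\exp X}$ and the chart $\kappa_e$. For some inner mapping $\varphi$, we get
$$\kappa_a(X*Z)=\kappa_b(\varphi_*Z)\qquad\text{for $Z$ near }0.$$
The map $Z\mapsto X*Z$ is a local analytic diffeomorphism, with inverse $Y\mapsto(-X)*Y$. Thus every chart whose image contains $b$ is analytically compatible with $\kappa_b$ near $b$. So the charts form an analytic atlas. By \eqref{translation}, every element of $\Mlt(L)$ is an analytic diffeomorphism.

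Inversion is linear in the chart $\kappa_e$. It is analytic near any $a$, because $(au)^{-1}=u^{-1}a^{-1}$.

\subsection{Analyticity near an arbitrary pair}

Fix $a,b\in L$, and put $q=ba^{-1}$. Consider the multiplication
$$u\circ v:=(uq)(q^{-1}v)=(u(vq))q^{-1},$$
where the second equality follows from (M1). It has identity $e$, and by (M4) it makes $L$ into a topological Moufang loop. By \eqref{moufang},
$$(u\circ v)\circ u=(u(vq))(q^{-1}u)=uvu .$$
It follows by induction that the two multiplications have the same powers. Hence $(L,\circ)$ has no small subgroups. By \eqref{oneparameter} it has the same one-parameter subgroups as $L$, and by \eqref{zigzag2} they are added in the same way. Thus the two loops have the same exponential chart.

Proposition \ref{local}, applied to $(L,\circ)$, now shows that $u\circ v$ is analytic near $(e,e)$. Finally, \eqref{moufang} gives
$$(au)\big((vq)a\big)=\big(a(u(vq))\big)a=R_aL_aR_q(u\circ v).$$
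The maps $u\mapsto au$ and $v\mapsto(vq)a$ are analytic diffeomorphisms taking $e$ to $a$ and to $b$. Therefore multiplication is analytic near $(a,b)$. This proves Theorem \ref{general}. \qed

\section{The case of compact manifolds}

Let $L$ be a Moufang loop on a compact manifold of dimension $n\geq1$. To prove Theorem \ref{thm1}, it is enough by Theorem \ref{general} to rule out small subgroups. We may therefore pass to the identity component and assume that $L$ is connected.

\subsection{Getting connected subgroups}

\begin{lem}\label{connected}
Any two elements of $L$ lie in a compact connected subgroup.
\end{lem}

\begin{proof}
We first show that the power maps $P_k(x)=x^k$, for $k\geq1$, are surjective. Transporting a local orientation at $e$ by the maps $L_x$ orients $L$. So $H^n(L;\Q)\neq0$.

Hopf's theorem \cite{Hopf} applies to any compact connected manifold with a continuous multiplication having an identity. It says that $H^*(L;\Q)$ is an exterior algebra on generators $u_1,\dots,u_r$ of odd degree. By induction on $k$, we have $P_k^*u_i\equiv ku_i$ modulo decomposable elements. Hence $P_k^*$ multiplies the top class $u_1\cdots u_r$ by $k^r$. A map of non-zero degree is surjective.

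Given $x,y\in L$, we can thus choose elements $x_j,y_j$ with
$$x_1=x,\quad y_1=y,\quad x_{j+1}^{j+1}=x_j,\quad y_{j+1}^{j+1}=y_j .$$
The groups $\langle x_j,y_j\rangle$ increase with $j$. Let $H$ be the closure of their union. Each $x_j$ and each $y_j$ has roots of all orders in $H$, so it maps to the identity in every finite quotient. Hence the compact group $H$ has no non-trivial continuous finite quotient, and it is connected.
\end{proof}

\subsection{Getting small subgroups into the center}

Let $V_0$ be as in \eqref{V0}. Since $L$ is compact, there is a closed neighborhood $V\subset V_0$ of $e$ such that
\begin{equation}\label{V}
b^{-1}\varphi(b)\in V_0\qquad\text{for all $b\in V$ and all maps $\varphi$ in \eqref{generators}.}
\end{equation}

\begin{prop}\label{central}
If $\langle a\rangle\subset V$, then $a$ is central in $L$.
\end{prop}

\begin{proof}
Put $A=\overline{\langle a\rangle}\subset V$. Let $y\in L$, and let $H$ be a compact connected subgroup containing $a$ and $y$. We claim that $a^2$ is central in $H$.

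By the structure theorem for compact connected groups \cite[Chapter 9]{HM}, $H$ is a quotient of $Z_0\times\prod_jS_j$ by a totally disconnected central subgroup. Here $Z_0$ is the identity component of the center of $H$, and the $S_j$ are simple, simply connected, compact Lie groups. There are finitely many $S_j$, because $H$ is a subset of an $n$-manifold. So $H=Z_0S$, with $S$ a compact connected semisimple Lie group.

Write $a=zt$, where $z\in Z_0$ and $t$ lies in a maximal torus $T$ of $S$. If $w\in S$ normalizes $T$, then $b\mapsto b^{-1}wbw^{-1}$ is a continuous homomorphism from $Z_0T$ to $T$. The image of $A$ is a compact Lie group, which lies in $V_0$ by \eqref{V}. Hence this image is trivial, and $t$ is fixed by the Weyl group.

The reflection in a root $\alpha$ sends $t$ to $t\,\alpha^\vee(\alpha(t))^{-1}$. Thus $\alpha^\vee(\alpha(t))=e$, and applying $\alpha$ gives $\alpha(t^2)=1$. As this holds for all roots, $t^2$ is central in $S$. The claim follows.

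Since $y$ was arbitrary, $T_a^2=T_{a^2}=\id$. By \eqref{V0} and Newman's theorem, $T_a=\id$. So $a$ commutes with every element, and $a^3$ is central by (M3).

Let $\varphi$ be one of the maps \eqref{generators}. Then $\varphi(a)^3=\varphi(a^3)=a^3$, and $\varphi(a)$ commutes with $a$. Therefore the elements
$$(a^{-1}\varphi(a))^j=a^{-j}\varphi(a^j),\qquad j\in\Z,$$
form a finite subgroup. It lies in $V_0$ by \eqref{V}, so it is trivial. Thus $a$ is fixed by all inner mappings, and it is central.
\end{proof}

\subsection{The end of the proof of Theorem \ref{thm1} using Theorem \ref{general}}

The center $Z$ of $L$ is a compact abelian group. It has a closed subgroup $N$, contained in the interior of $V$, such that $Z/N$ is a Lie group. Since $N$ is compact and central, $\bar L=L/N$ is a compact metrizable Moufang loop. Let $\pi:L\to\bar L$ be the projection.

Choose a neighborhood $\bar V$ of the identity in $\bar L$ such that $\pi^{-1}(\bar V)\subset V$ and $\bar V$ contains no non-trivial subgroup of $Z/N$. Suppose that $\langle\pi(a)\rangle\subset\bar V$. Then $\langle a\rangle\subset V$, so $a\in Z$ by Proposition \ref{central}. Hence $\pi(a)$ is the identity. Thus $\bar L$ has no small subgroups, and it is analytic by Theorem \ref{general}.

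It remains to show that $N$ is trivial. Let $\bar X$ be a one-parameter subgroup of $\bar L$, and pick $y_j\in\pi^{-1}(\bar X(1/j!))$. The abelian groups $N\langle y_j\rangle$ increase with $j$. The closure of their union is a compact abelian group that projects onto the closure of $\bar X(\R)$. By Pontryagin duality and the divisibility of $\R$, one-parameter subgroups lift along surjections of compact abelian groups. So $\bar X$ lifts to a one-parameter subgroup of $L$.

Lift in this way a basis $\bar X_1,\dots,\bar X_m$ of the tangent space of $\bar L$, and put
$$\sigma(t_1,\dots,t_m)=X_1(t_1)\big(X_2(t_2)(\cdots X_m(t_m))\big).$$
By the inverse function theorem, $\pi\circ\sigma$ is a homeomorphism from an open neighborhood $D$ of $0\in\R^m$ onto an open subset of $\bar L$. Then $(z,t)\mapsto z\,\sigma(t)$ is a homeomorphism from $N\times D$ onto an open subset of the manifold $L$. In particular, $N$ is locally connected.

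By Pontryagin's theorem \cite{Pontryagin}, a connected, locally connected, compact metrizable abelian group is a product of circles. So the identity component of $N$ is an open subgroup of this form. But $N\subset V_0$ has no torsion. Hence its identity component is trivial, $N$ is finite, and finally $N=\{e\}$. We conclude that $L=\bar L$ is analytic. \qed

\end{document}
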